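\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{deff}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{example}{Example}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\proof}{\vskip2mm\noindent{\bf Proof.}~}
\newcommand{\eop}{\ $\blacksquare$\vskip2mm}
\newcommand{\md}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\hA}{\widehat{\mathcal{A}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\w}{\stackrel{\wedge}{,}}
\newcommand{\Stop}{S_{\mathrm{top}}}
\newcommand{\SDSM}{S_{\mathrm{DSM}}}
\newcommand{\eps}{\epsilon}

\begin{document}

\begin{center}
{\bf\Large Dirac Sigma Models without a Kinetic Term}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

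\begin{abstract}
For every Dirac structure $D$ in an exact Courant algebroid we construct a real, diffeomorphism invariant sigma model that uses no worldsheet metric. On any oriented surface $\Sigma$ its classical moduli space is the space of Lie algebroid morphisms $T\Sigma\to D$ modulo homotopy. Kotov, Schaller and Strobl conjectured that such a model results from simply omitting the kinetic term of their Dirac sigma model. We show that this fails already for the $SU(2)/SU(2)$ model, and we find a necessary and sufficient condition for it to hold. The condition can always be met by an explicit change of the splitting of the Courant algebroid. We also answer their question about gauge fields with values in an arbitrary subbundle: for a definite kinetic term, the presymplectic form on the solutions over the cylinder has bounded rank if and only if the subbundle is a Dirac structure.
\end{abstract}

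\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In this paper we remove the worldsheet metric from the Dirac sigma model (DSM) of Kotov, Schaller and Strobl \cite{KSS}. The DSM is attached to a Dirac structure $D\subset T^*M\oplus TM$ \cite{Courant,SW}, and it contains the twisted Poisson sigma model and the $G/G$ model as special cases. Its action is the sum of a topological term $\Stop$ and a kinetic term, which needs a metric on the worldsheet $\Sigma$. The main result of \cite{KSS} identifies the critical points of this sum with the Lie algebroid morphisms $T\Sigma\to D$.

Unless $D$ is the graph of a bivector, $\Stop$ alone has more critical points. It was conjectured in \cite{KSS} that additional gauge symmetries make up for them, so that the moduli space stays the same. A Hamiltonian argument was given there for the cylinder. This expectation also underlies the derivation of the DSM by gauging in \cite{SS}. Later work described the gauge symmetries \cite{KSaS,CDJS} and the BV action \cite{CJSS}. For general $D$ these constructions keep the kinetic term. It is also known that a degenerate form on the target of an AKSZ type model weakens the morphism equations \cite{AG}. To our knowledge the conjecture itself has not been decided.

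We show that it is false as stated. In the $SU(n)/SU(n)$ model on any closed surface, $\Stop$ has a critical \emph{value} which the full action does not have (Theorem \ref{thm:GG}). No enlargement of the symmetry group can repair this. The cause is a tensor $\kappa$ defined on the spaces $D\cap TM$, and Theorem \ref{thm:criterion} expresses the exact range of validity of the conjecture in terms of $\kappa$.

The tensor $\kappa$ depends on the splitting of the Courant algebroid, and there always is a splitting for which it vanishes. This leads to our main result, Theorem \ref{thm:main}. Describe $D$ by an orthogonal operator $\cO$ on $(TM,g)$, and let $f$ be the covariant derivative of the scalar fields. Then the replacement
\[
\frac{\alpha}{2}\int_\Sigma g(f\w *f)\quad\longrightarrow\quad \frac14\int_\Sigma g(\cO f\w f)
\]
eliminates the worldsheet metric and preserves the moduli space, for every $D$ and every $\Sigma$.

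A second question of \cite{KSS} is whether the DSM action, written for an arbitrary subbundle $D$, is topological only if $D$ is a Dirac structure. For maximally isotropic $D$ the constraints are known to be first class exactly in the integrable case \cite{KSS,AS}, and a related characterization of Poisson tensors is given in \cite{Cat}. Theorem \ref{thm:converse} answers the question with no assumption on rank or isotropy. All our statements are classical.

Section \ref{sec:GG} treats the $G/G$ model. In Section \ref{sec:Dirac} we introduce $\kappa$, and in Section \ref{sec:split} we study its dependence on the splitting. Section \ref{sec:eom} contains the field equations, the criterion and the new model. Section \ref{sec:Ham} deals with the cylinder and with general subbundles.

\section{The G/G model without its kinetic term}\label{sec:GG}

We first fix the notation. Let $M$ be a connected manifold with a closed 3-form $H$. Put $E=T^*M\oplus TM$, with projections $\theta$ and $\rho$ to the two summands. The pairing and the product on $E$ are
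\begin{align}
\langle\xi\oplus v,\eta\oplus w\rangle&=\xi(w)+\eta(v),\nonumber\\
(\xi\oplus v)\circ(\eta\oplus w)&=\big(L_v\eta-\iota_w\md\xi+H(v,w,\cdot)\big)\oplus[v,w].\label{product}
\end{align}
A subbundle $D$ is Lagrangian if $D=D^\perp$. It is a Dirac structure if, in addition, its sections close under (\ref{product}). Given a Riemannian metric $g$, a Lagrangian $D$ is parameterized by
\begin{equation}\label{param}
e(x)=\big((1+\cO)x\big)^\flat\oplus(1-\cO)x,\qquad x\in TM,
\end{equation}
for a unique orthogonal operator $\cO$ \cite[Prop.~1]{KSS}. Here $x^\flat=g(x,\cdot)$.

Throughout, $\Sigma$ is a connected oriented surface without boundary. The fields are a smooth map $X\colon\Sigma\to M$ and a form $\cA=A\oplus V\in\Omega^1(\Sigma,X^*D)$. We write $f=\md X-V$, and $b(\phi\w\psi)=b_{ij}\phi^i\wedge\psi^j$ for a bilinear $b$. The action of \cite{KSS} is
\begin{equation}\label{action}
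\SDSM=\frac\alpha2\int_\Sigma g(f\w *f)+\Stop,\qquad
\Stop=\int_\Sigma A_i\wedge\big(\md X^i-\tfrac12V^i\big)+\int_{N_3}H,
\end{equation}
where $N_3$ is a chain bounded by $X$. Only the variation of the last term enters the field equations. The constant $\alpha\ne0$ is real for a Lorentzian worldsheet and imaginary for a Euclidean one. By \cite[Thm.~1]{KSS}, for a Dirac structure $D$ the solutions of $\SDSM$ are the Lie algebroid morphisms $T\Sigma\to D$.

We need two simple facts. First, let $\nu$ be a 1-form such that $0\oplus\nu$ takes values in $D$. Isotropy gives $A_i\wedge\nu^i=0$, so $\Stop$ is invariant under the \emph{shift}
\begin{equation}\label{shift}
\cA\mapsto\cA+(0\oplus\nu).
\end{equation}
Second, the skew form
\[
\gamma(e,e')=\theta(e)\big(\rho(e')\big),\qquad e,e'\in D,
\]
descends on each leaf $L$ of $D$ to a 2-form $\omega_L$ with $\md\omega_L=-H|_L$. A morphism maps $\Sigma$ into one leaf, and on it
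\begin{equation}\label{value}
\SDSM=\Stop=\int_\Sigma X^*\omega_L+\int_{N_3}H.
\end{equation}

Now let $M=G$ be a compact, simple and simply connected Lie group with a bi-invariant metric. We trivialize $TG$ by right translations. The $G/G$ model corresponds to $H(x,y,z)=g(x,[y,z])$ and $\cO=\Ad_X$. Its action is defined modulo a generator $\Pi$ of the periods of $H$. Write $\cA=e(a)$. We show in Proposition \ref{prop:eom} below that $(X,a)$ is critical for $\Stop$ if and only if $a=\hat a-\lambda$, where, in matrix notation,
\begin{equation}\label{GGeom}
\md X=[\hat a,X],\qquad \Ad_X\lambda=-\lambda,\qquad \md\hat a-\hat a\wedge\hat a=-\lambda\wedge\lambda .
\end{equation}
The morphisms are the solutions with $\lambda=0$. The field $\lambda$ can be removed by a shift, but it acts as a source for the curvature.

\begin{theorem}\label{thm:GG}
Let $\Sigma$ be closed. Then the term $\Stop$ of the $G/G$ model has a critical point with value $\Pi/2$ modulo $\Pi$. If $G=SU(n)$, or if $\Sigma=S^2$, all critical points of $\SDSM$ have value $0$ modulo $\Pi$.
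\end{theorem}
\proof We begin with the second claim. By (\ref{value}) and Stokes' theorem, it suffices to show that the map $X$ of a morphism is homologous to zero in its conjugacy class $L$. The connection $\md-a$ is flat and $X$ is parallel. For $SU(n)$ the eigenbundles of $X$ are therefore flat and have degree zero. These degrees determine the class of $X$ in the second homology of the flag manifold $L$, so this class vanishes. For $\Sigma=S^2$ we have $X=kX_0k^{-1}$ with $X_0$ constant, and $k\colon S^2\to G$ is null-homotopic since $\pi_2(G)=0$.

For the first claim we use fields with values in the subgroup $SU(2)$ of a long root and in its Lie algebra. This subgroup generates $H_3(G,\mathbb Z)$. Regard it as the unit quaternions, and let $X$ be a map of degree one to the equator $\{X^2=-1\}$ which equals $\mathbf k$ on a disc $\Delta\subset\Sigma$. Put
\[
a_0=\tfrac12\,\md X\,X^{-1},\qquad \hat a=a_0+\beta X,\qquad\lambda=\mathbf j\,\eta_1+\mathbf i\,\eta_2,
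\]
where $\beta,\eta_1,\eta_2$ are real 1-forms and $\eta_1,\eta_2$ are supported in $\Delta$. Since $X$ anticommutes with $\md X$ and with $\lambda$, the first two equations (\ref{GGeom}) hold.

Differentiating $\md X=[a_0,X]$ shows that $\md a_0-a_0\wedge a_0$ commutes with $X$. It thus equals $\mu X$ for a real 2-form $\mu$. Using $\hat a\wedge\hat a=a_0\wedge a_0-\beta\wedge\md X$, the third equation becomes
\[
\mu+\md\beta=2\,\eta_1\wedge\eta_2 .
\]
Choose $\eta_1,\eta_2$ with $2\int\eta_1\wedge\eta_2=\int\mu$. Then a solution $\beta$ exists.

By (\ref{shift}) we may evaluate $\Stop$ on $(X,\hat a)$, where $f=0$. The local term is then given by $\gamma(e(x),e(y))=g((\cO-\cO^{-1})x,y)$. It vanishes, because $\Ad_X^2=1$ on $\mathfrak{su}(2)$. The Wess--Zumino term is the integral of $H$ over a hemisphere, which is $\pm\Pi/2$.\eop

In these cases, therefore, no transformation that preserves the action can take the new solution to a morphism. This disproves the conjecture of \cite{KSS}, whatever generalized gauge symmetries one admits.

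\section{Dirac structures}\label{sec:Dirac}

We now identify the tensor behind the term $\lambda\wedge\lambda$. For a Dirac structure $D$ and a point $m$ on a leaf $L$, put
\[
N_m=D_m\cap T_mM,\qquad \fk_m=D_m\cap T_m^*M .
\]
Here and below we identify $0\oplus v$ with $v$ and $\xi\oplus0$ with $\xi$. The space $\fk_m$ is the isotropy Lie algebra of $D$, and it equals the annihilator of $T_mL$. The space $N_m$ is the kernel of $\omega_L$ at $m$. In the parameterization (\ref{param}) it is $\ker(1+\cO)$.

Given $u,v\in N_m$, extend them to sections $\tilde u,\tilde v$ of $D$ and set
\begin{equation}\label{kappa}
\kappa(u,v)=\md\big(\gamma(\tilde u,\tilde v)\big)\big|_m\in T_m^*M .
\end{equation}
Both $u$ and $v$ lie in the kernel of $\gamma_m$, so the result does not depend on the extensions. We obtain a linear map $\kappa\colon\Lambda^2N_m\to T_m^*M$. It is a part of the intrinsic derivative of $\gamma$, in the sense of singularity theory \cite{GoGu}. It vanishes where $\dim N$ is locally constant, since there the extensions can be chosen in $N$. Differentiating $\gamma(e(x),e(y))=g((\cO-\cO^{-1})x,y)$ with the Levi-Civita connection, and using $u=e(u/2)$, we find
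\begin{equation}\label{kappaO}
\kappa(u,v)=\tfrac12\,g\big((\nabla\cO)u,v\big).
\end{equation}

The spaces $N_m$ and the map $\kappa$ refer to the chosen splitting $E=T^*M\oplus TM$ of the Courant algebroid.

\begin{deff}
The splitting is \emph{adapted} to $D$ if, for all $m\in M$ and $u,v\in N_m$,
\[
\kappa(u,v)\in\fk_m\quad\Longrightarrow\quad\kappa(u,v)=0 .
\]
\end{deff}

\begin{example}\label{ex:Cartan}\rm
In the $G/G$ model the derivative of $\cO$ along $z$, taken in the right trivialization, is $\mathrm{ad}_z\cO$. For $x,y\in\ker(1+\cO)$ the derivative of $\gamma(e(x),e(y))$ along $z$ is therefore $-2g(z,[x,y])$. Since $\cO[x,y]=[x,y]$, this means
\[
\kappa\big(e(x),e(y)\big)=-e([x,y])\in\fk_m .
\]
So the standard splitting is not adapted. For later use we recall that $e(x)\circ e(y)=-e([x,y])$ for all constant $x,y$ \cite[Example~3]{KSS}.
\end{example}

\section{Change of splitting}\label{sec:split}

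Two isotropic splittings differ by a 2-form $B$. Passing from one to the other replaces $\xi\oplus v$ by $(\xi-B(v,\cdot))\oplus v$ and $H$ by $H+\md B$. The Lie algebroid $D$ and the spaces $\fk_m$ are unchanged, while
\begin{equation}\label{Bchange}
\gamma\mapsto\gamma-\rho^*B,\qquad \Stop\mapsto\Stop+\frac12\int_\Sigma B(f\w f).
\end{equation}
The second formula follows by substitution into (\ref{action}), cf.\ \cite[Prop.~4]{KSS}.

\begin{proposition}\label{prop:good}
Let $D$ be any Dirac structure, and let $g$ be any Riemannian metric. The change of splitting by
\begin{equation}\label{B}
B(v,w)=\tfrac14\,g\big((\cO-\cO^{-1})v,w\big)
\end{equation}
leaves all spaces $N_m$ unchanged, and in the new splitting $\kappa=0$ everywhere.
\end{proposition}
\proof The new cotangent component of $e(x)$ is $(Qx)^\flat$, where
\[
Q=1+\cO-\tfrac14(\cO-\cO^{-1})(1-\cO)=\tfrac14\,\cO^{-1}(1+\cO)^3 .
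\]
As $g$ is definite, $\cO$ is diagonalizable over $\mathbb C$. Hence $\ker Q=\ker(1+\cO)$, which proves the first claim. The adjoint of $\cO^{-1}(1+\cO)$ is $1+\cO$, so the new form $\gamma$ is
\[
g\big(Qx,(1-\cO)y\big)=\tfrac14\,g\big((1+\cO)^2x,\,(1-\cO)(1+\cO)y\big).
\]
Let $x,y$ be vector fields whose values at $m$ lie in $\ker(1+\cO)$. Then both arguments on the right vanish at $m$, and so does the differential of their product.\eop

On the other hand, non-adapted splittings exist for nearly all Dirac structures.

\begin{proposition}\label{prop:bad}
All splittings are adapted to $D$ if and only if each leaf of $D$ is open or has dimension at most one.
\end{proposition}
\proof On an open leaf $\fk_m=0$. On a leaf of dimension at most one $\Lambda^2N_m=0$. This proves one direction.

Let $m$ lie on any other leaf $L$. Pick independent vectors $u,v\in T_mL$ and $0\neq\xi\in\fk_m$. After a change of splitting whose 2-form restricts to $\omega_L$ on $T_mL$, we have $N_m=T_mL$. A further change with $B_m=0$ preserves $N_m$. By (\ref{Bchange}) it adds $-u^iv^j\,\md B_{ij}|_m$ to $\kappa(u,v)$. This covector is arbitrary, so we can arrange $\kappa(u,v)=\xi$.\eop

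\section{Field equations and gauge equivalence}\label{sec:eom}

Let $e_I=\theta_I\oplus\rho_I$ be a local frame of $D$, with $e_I\circ e_J=C^K_{IJ}e_K$ and $\gamma_{IJ}=\theta_I(\rho_J)$. For $\cA=a^Ie_I$ put
\[
F^K=\md a^K+\tfrac12C^K_{IJ}\,a^I\wedge a^J .
\]
Morphisms are characterized by $f=0$ and $F=0$ \cite{BKS}. The Lie algebroid axioms give the Bianchi identities
\begin{align}
\md f^i&=-\rho^i_IF^I-\partial_j\rho^i_I\,f^j\wedge a^I,\label{Bi1}\\
\md F^K&=C^K_{IJ}F^I\wedge a^J+\tfrac12\partial_jC^K_{IJ}\,f^j\wedge a^I\wedge a^J,\label{Bi2}
\end{align}
on a source of any dimension. If $\Gamma^K_{iJ}$ are the coefficients of a connection on $D$, then
\begin{equation}\label{Fcov}
F^K+\Gamma^K_{iJ}\,f^i\wedge a^J
\end{equation}
transforms as a tensor. In particular $F(\cA)=F^Ke_K$ is well defined when $f=0$. By (\ref{Bi1}) it then takes values in $\fk\subset T^*M$.

For an arbitrary field we define
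\[
\hA=A\oplus\md X=\cA+(0\oplus f).
\]
This form is invariant under the shifts (\ref{shift}). It takes values in $D$ exactly when $f$ takes values in $N$.

\begin{proposition}\label{prop:eom}
A field $(X,\cA)$ is critical for $\Stop$ if and only if $f$ takes values in $N$ and
\begin{equation}\label{eom}
F(\hA)=\tfrac12\,\kappa(f\w f).
\end{equation}
For the $G/G$ model these are the equations (\ref{GGeom}).
\end{proposition}
\proof Apart from the Wess--Zumino term, the Lagrangian is
\[
\mathcal L(X,a)=a^I\wedge\theta_{Ii}\,\md X^i-\tfrac12\gamma_{IJ}\,a^I\wedge a^J .
\]
Varying $a^I$ gives $\theta_I(f)=0$. This says that $0\oplus f\in D^\perp=D$. Assume that it holds, and write $0\oplus f=\lambda^Ie_I$ and $\hat a=a+\lambda$.

We now vary $X$, keeping the component forms $\hat a^I$ and $\lambda^I$ fixed. We have the identity
\begin{equation}\label{expand}
\mathcal L(X,\hat a-\lambda)=\mathcal L(X,\hat a)-\lambda^I\theta_{Ii}\wedge(\md X^i-\rho^i_J\hat a^J)-\tfrac12\gamma_{IJ}\,\lambda^I\wedge\lambda^J .
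\end{equation}
The middle term is a product of two factors which both vanish on the given field, so it has no first variation. The last term contributes $-\frac12\kappa(f\w f)$ to the coefficient of $\delta X$.

In the first term we integrate by parts and then insert $\md X=\rho_I\hat a^I$. Together with the Wess--Zumino term, it contributes the covector
\[
\theta_K\,\md\hat a^K+\tfrac12\Big(\iota_{\rho_I}\md\theta_J-\iota_{\rho_J}\md\theta_I-\md\gamma_{IJ}+H(\rho_I,\rho_J,\cdot)\Big)\,\hat a^I\wedge\hat a^J .
\]
Since $-\gamma_{IJ}=\iota_{\rho_I}\theta_J$, the large bracket equals $\theta(e_I\circ e_J)=C^K_{IJ}\theta_K$. The contribution is thus $F(\hA)$, which proves (\ref{eom}). The last statement follows from Example \ref{ex:Cartan}, with $0\oplus f=e(\lambda)$.\eop

To compare moduli spaces we need a notion of gauge equivalence for $\Stop$. The rank of $N$ may jump, so we use a definition which does not refer to generators and applies to any action.

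\begin{deff}\label{def:gauge}
A \emph{local deformation} is a smooth path of solutions which is constant outside a locally finite union of pairwise disjoint, smoothly embedded closed discs in $\Sigma$. Two solutions are \emph{gauge equivalent} if a finite chain of local deformations joins them.
\end{deff}

This expresses the usual principle that a change of a solution which leaves its past and future untouched is unphysical. We will repeatedly use a partition of unity
\begin{equation}\label{partition}
1=\chi_1+\chi_2+\chi_3
\end{equation}
in which each $\chi_i$ is supported in such a union of discs. It is obtained by thickening the vertices, edges and faces of a triangulation, and the discs can be made as small as we like.

For $\SDSM$ the standard gauge equivalence is homotopy \cite{BKS,KSS}. Two morphisms are homotopic if they are the boundary values of a morphism $T(\Sigma\times[0,1])\to D$. Our definition reproduces this notion.

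\begin{lemma}\label{lem:homotopy}
Two morphisms are homotopic if and only if they are joined by a finite chain of local deformations consisting of morphisms.
\end{lemma}
\proof Given a homotopy, restrict it to the graphs of the functions $t\chi_1$, $\chi_1+t\chi_2$ and $\chi_1+\chi_2+t\chi_3$, for $0\le t\le1$. This yields three local deformations.

Conversely, let $(X_t,\cA_t)$ be a local deformation of morphisms. We look for a section $\eps_t$ of $X_t^*D$, supported in the discs, such that $\cA_t+\eps_t\,\md t$ is a morphism. The discs can be treated separately. So we work on a plane with coordinates $(s,y)$, and the deformation is supported in the unit disc. We know that $f_s=f_y=0$ and $F_{sy}=0$.

Require the $(s,t)$-component of (\ref{Fcov}) to vanish:
\begin{equation}\label{ode}
F^K_{st}=\Gamma^K_{iJ}\,f_t^i\,a_s^J,\qquad\text{where } f_t=\partial_tX-\rho(\eps).
\end{equation}
This is an inhomogeneous linear differential equation in $s$ for $\eps$. Solve it with $\eps=0$ on the line $s=-2$. On this line $f_t=0$ and $F_{yt}=0$. By (\ref{Bi1}) and (\ref{ode}), $f_t$ obeys a homogeneous linear equation in $s$. Hence $f_t=0$ and $F_{st}=0$. By (\ref{Bi2}), $F_{yt}$ then also obeys a homogeneous linear equation in $s$, and it vanishes as well. So we have a morphism.

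Outside the disc the fields do not depend on $t$, and $F=0$ reads $\md\eps^K+C^K_{IJ}a^I\eps^J=0$ at fixed $t$. The complement of the disc is connected and contains the line $s=-2$. Therefore $\eps$ vanishes on it.\eop

Let $\cM(\Sigma)$ and $\cM_{\rm top}(\Sigma)$ be the sets of gauge equivalence classes of solutions of $\SDSM$ and $\Stop$. Morphisms solve (\ref{eom}), so there is a natural map
\[
\iota\colon\cM(\Sigma)\to\cM_{\rm top}(\Sigma).
\]
In these terms the conjecture of \cite{KSS} says that $\iota$ is a bijection.

\begin{theorem}\label{thm:criterion}
If the splitting is adapted to $D$, then on every $\Sigma$ each solution of $\Stop$ is a shift of a morphism, and $\iota$ is bijective. If it is not adapted, then $\iota$ fails to be injective on every $\Sigma$ with $H^1(\Sigma,\R)\ne0$.
\end{theorem}
\proof In coordinates on $\Sigma$, equation (\ref{eom}) reads $F(\hA)_{12}=\kappa(f_1,f_2)$. The left side lies in $\fk$. For an adapted splitting both sides therefore vanish, and $\hA$ is a morphism.

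It follows that $\hA-(0\oplus\psi f)$ is a solution for any function $\psi$. Lowering $\psi$ from $1$ to $0$ in three steps by means of (\ref{partition}), we see that $\cA$ is gauge equivalent to $\hA$. So $\iota$ is surjective. The map $\cA\mapsto\hA$ fixes morphisms, and it sends local deformations of solutions to local deformations of morphisms. So $\iota$ is injective.

Now suppose that $u,v\in N_m$ and $0\neq\xi=\kappa(u,v)\in\fk_m$. For a closed 1-form $\beta$ and functions $\chi,\psi$ on $\Sigma$, consider
\begin{equation}\label{family}
X\equiv m,\qquad\cA=\xi\,\chi\beta\oplus\big(-u\,\md\chi-v\,\psi\beta\big).
\end{equation}
Here $f=u\,\md\chi+v\,\psi\beta$ and $\hA=\xi\,\chi\beta$. Equation (\ref{eom}) becomes
\[
\xi\,\md\chi\wedge\beta=\xi\,\psi\,\md\chi\wedge\beta .
\]
It holds if $\psi\equiv1$, and also if $\chi$ is constant. Using (\ref{partition}) we can thus move the pair $(\chi,\psi)$ through the constant values
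\[
(0,0)\to(0,1)\to(1,1)\to(1,0)
\]
by local deformations. Hence the morphisms $(m,0)$ and $(m,\xi\beta)$ have the same image under $\iota$, for every closed $\beta$.

It remains to choose $\beta$ such that they are not homotopic. Let $K$ be the simply connected Lie group of $\fk_m$, and let $\mathcal G$ be the groupoid of $D$-paths modulo homotopy. By \cite[Sec.~3]{CF}, the kernel of the natural homomorphism from $K$ to the isotropy group of $\mathcal G$ at $m$ is the image of a homomorphism $\pi_2(L,m)\to K$. This holds whether or not $D$ is integrable. In particular the kernel is countable.

Let $\ell$ be a loop in $\Sigma$ and $c=\oint_\ell\beta$. The restriction of $(m,\xi\beta)$ to $\ell$ represents the image of $\exp(c\xi)$ in $\mathcal G$. A homotopy to $(m,0)$ would make this element conjugate to a unit, and hence a unit. The curve $c\mapsto\exp(c\xi)$ is an immersion, so this can happen only for countably many $c$. If $H^1(\Sigma,\R)\neq0$, every real $c$ occurs for suitable $\ell$ and $\beta$. Lemma \ref{lem:homotopy} completes the proof.\eop

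With Proposition \ref{prop:bad} we obtain

\begin{cor}
The map $\iota$ is bijective for all surfaces and all splittings if and only if each leaf of $D$ is open or has dimension at most one.
\end{cor}

Thus even for the linear Poisson structure on $\mathfrak{su}(2)^*$ the theory defined by $\Stop$ depends on the splitting. Choosing the splitting of Proposition \ref{prop:good} instead, we arrive at our main result.

\begin{theorem}\label{thm:main}
Let $D$ be any Dirac structure, $g$ any Riemannian metric on $M$, and $\cO$ the operator in (\ref{param}). Consider the action
\begin{equation}\label{new}
S_\cO[X,\cA]=\int_\Sigma\Big(A_i\wedge\big(\md X^i-\tfrac12V^i\big)+\tfrac14\,g(\cO f\w f)\Big)+\int_{N_3}H .
\end{equation}
It is invariant under orientation preserving diffeomorphisms of $\Sigma$ and under the shifts (\ref{shift}). A field is critical if and only if $A\oplus\md X$ is a Lie algebroid morphism $T\Sigma\to D$. The solutions modulo shifts are exactly the morphisms. The solutions modulo gauge equivalence are the morphisms modulo homotopy.
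\end{theorem}
\proof The action contains only pullbacks and wedge products, so it is diffeomorphism invariant. For the 2-form (\ref{B}) we have $\frac12B(f\w f)=\frac14g(\cO f\w f)$. By (\ref{Bchange}), $S_\cO$ is therefore $\Stop$ in the splitting of Proposition \ref{prop:good}.

Since $B(v,\cdot)=0$ for $v\in N$, the shifts and the $D$-valued form $\cA+(0\oplus f)$ have the same meaning in both splittings. This gives the shift invariance. As $\kappa=0$, Proposition \ref{prop:eom} yields the stated field equations. Each solution has exactly one shift with $f=0$, namely $\hA$. The last claim follows from Theorem \ref{thm:criterion} and Lemma \ref{lem:homotopy}.\eop

The model (\ref{new}) has the same fields as the DSM, and its solutions do not depend on $g$. It is real on every surface, whereas $\SDSM$ needs an imaginary coupling on closed surfaces other than the torus. The shifts are supported where $1+\cO$ degenerates, so they are additional symmetries of the kind envisaged in \cite{KSS}. For $\Stop$ they need not map solutions to solutions, but for $S_\cO$ they do. Note that Definition \ref{def:gauge} is an on-shell notion. We do not claim that the Lie algebroid gauge transformations have smooth off-shell generators for $S_\cO$.

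\section{Hamiltonian formulation}\label{sec:Ham}

Let $\Sigma=S^1\times\R$, with coordinates $(\sigma,\tau)$ and $\sigma\sim\sigma+2\pi$. A prime denotes $\partial_\sigma$.

Theorem \ref{thm:criterion} applies to this surface, so we first explain its relation to \cite[Thms.~3 and 4]{KSS}. There the Hamiltonian system of $\Stop$ is identified with that of $\SDSM$. The last step of the argument discards a term $g(\bar\lambda,(1+\cO)\bar a_1)$, which is bilinear in two auxiliary fields. This term also depends on $X$. When both fields lie in $\ker(1+\cO)$ it vanishes, but by (\ref{kappaO}) its $X$-derivative is $2\kappa(\bar a_1,\bar\lambda)$. The constraints and the symplectic form found in \cite{KSS} are not affected, but the evolution of the momentum is. For instance, (\ref{family}) with $\beta=\md\sigma$, $\psi=1$ and $\chi=\chi(\tau)$ is a solution with momentum $\chi(\tau)\xi$, for an arbitrary function $\chi$. It moves between different points of the reduced phase space of the DSM.

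We now restore the kinetic term and let $D\subset E$ be an \emph{arbitrary} subbundle. We use the flat Lorentzian metric, with $x^\pm=\tau\pm\sigma$ and $*\md x^\pm=\pm\md x^\pm$. The variation of (\ref{action}) contains $\md\delta X$ in the form $(A-\alpha*f^\flat)_i\wedge\md\delta X^i$. So the momentum is $p=(A-\alpha*f^\flat)(\partial_\sigma)$. Up to an overall sign, the presymplectic form on the solutions \cite{CW} is
\begin{equation}\label{Omega}
\Omega(\delta_1,\delta_2)=\oint\Big(\delta_1p_i\,\delta_2X^i-\delta_2p_i\,\delta_1X^i-H(X',\delta_1X,\delta_2X)\Big)\,\md\sigma .
\end{equation}
Where $H=\md B$, the last term is absorbed by $p\mapsto p+B(X',\cdot)$.

By a \emph{family} we mean a smooth family of solutions with finitely many parameters. Gauge directions are null for $\Omega$. A family on which $\Omega$ reaches rank $r$ thus contains at least $r$ physical parameters. A topological theory, which in \cite{KSS} means one with a finite dimensional moduli space, must therefore have bounded rank.

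\begin{theorem}\label{thm:converse}
Let $D\subset E$ be any subbundle, $g$ a Riemannian metric, $\alpha\in\R\setminus\{0\}$, and $n=\dim M$. If $D$ is a Dirac structure, $\Omega$ has rank at most $2n$ on every family of solutions of $\SDSM$. Otherwise there are families on which its rank is arbitrarily large.
\end{theorem}
\proof \emph{Step 1: Dirac structures.} Here $f=0$, so $Z:=p\oplus X'=u^Ie_I$ lies in $D$. Let $\delta_1$ be a tangent vector of a family, with $\delta_1X(0)=0$. Solve (\ref{ode}) on $[0,2\pi]$, with $s=\sigma$, $\partial_t=\delta_1$ and $\eps(0)=0$. As in Lemma \ref{lem:homotopy} we obtain
\[
\delta_1X=\rho(\eps),\qquad\delta_1u^K=(\eps^K)'+C^K_{IJ}u^I\eps^J .
\]
With (\ref{product}) this gives, in local coordinates,
\[
\delta_1p_j=\theta(\eps)_j'+\langle u^I\partial_je_I,\eps\rangle+H(X',\delta_1X,\partial_j).
\]
For any other tangent vector $\delta_2$, isotropy implies $\langle\delta_2Z,\eps\rangle=\delta_2X^j\langle u^I\partial_je_I,\eps\rangle$. The integrand of (\ref{Omega}) is therefore the derivative of $\theta(\eps)_j\,\delta_2X^j$. So $\delta_1$ is null if it satisfies the $2n$ linear conditions $\delta_1X(0)=0$ and $\eps(2\pi)=0$.

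\emph{Step 2: chiral solutions.} Let $D$ be arbitrary. Apart from the Wess--Zumino term, the coefficient of $\md x^-\wedge\md x^+$ in the Lagrangian is
\[
\alpha\,g(f_+,f_-)+A_-(\partial_+X)-A_+(\partial_-X)-\tfrac12A_-(V_+)+\tfrac12A_+(V_-).
\]
This is linear in the pair $(\partial_-X,\cA_-)$, and so is a local Wess--Zumino term. Consider fields with $\cA_-=0$ that depend on $x^+$ only. They satisfy the equations of $X$ and $\cA_+$ automatically. The equation of $\cA_-$ is
\begin{equation}\label{chiral}
j(f_+)+\tfrac12\cA_+\in D^\perp,\qquad\text{where } j(w)=(-\alpha w^\flat)\oplus w .
\end{equation}
For such solutions $Z=\cA_++j(f_+)$. Pairing (\ref{chiral}) with $\cA_+$ yields
\begin{equation}\label{norm}
\langle Z,Z\rangle=\langle j(f_+),j(f_+)\rangle=-2\alpha\,g(f_+,f_+).
\end{equation}

\emph{Step 3: $D$ is not Lagrangian.} On a nonempty open set we have $D\ne D^\perp$, and hence $\dim(D+D^\perp)>n$. There $D+D^\perp$ meets $j(TM)$ nontrivially. So at each such point the linear condition $j(w)+\frac12b\in D^\perp$ has a solution $(w,b)\in TM\oplus D$ with $w\neq0$. On a smaller open set the condition has constant rank, and we can choose a smooth solution. Since $g$ is definite, we may normalize it to $g(w,w)=1$.

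Let $c$ be an integral curve of $w+\rho(b)$. By Step 2, each small periodic function $\phi(x^+)$ defines a solution
\[
X=c(\phi),\qquad\cA=b(X)\,\md\phi .
\]
All variations $\delta X$ are proportional to $\dot c$, so $H$ drops out of (\ref{Omega}). By (\ref{norm}), $p_i\,\delta X^i=-\alpha\,\phi'\delta\phi$. Therefore
\[
\Omega(\delta_1,\delta_2)=-2\alpha\oint(\delta_1\phi)'\,\delta_2\phi\;\md\sigma .
\]
This is the form of a free chiral boson. It has rank $2k$ on the trigonometric polynomials of degree at most $k$.

\emph{Step 4: $D$ is Lagrangian but not involutive.} By Step 2 with $f_+=0$, every smooth loop with $p\oplus X'\in D$ extends to a solution. It suffices to construct families of such loops.

Choose a coordinate ball around a point $m$ at which the tensor $T(e_1,e_2,e_3)=\langle e_1\circ e_2,e_3\rangle$ does not vanish on $D$. A local change of splitting removes $H$ from both (\ref{product}) and (\ref{Omega}). View a frame of $D$ as a matrix-valued function $\mathsf e$ with $\mathsf e(X)\colon\R^n\to D_X$. For $x,y,z\in\R^n$ put
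\[
q(x,y,z)=\big\langle(\partial_{\rho(\mathsf ex)}\mathsf e)\,y,\ \mathsf ez\big\rangle .
\]
By isotropy $q$ is skew in $y,z$. By (\ref{product}) its cyclic sum is $T$, expressed in this frame.

A small $u\in C_c^\infty((0,\pi),\R^n)$ determines a path on $[0,\pi]$ through $Z=\mathsf e(X)u$ and $X(0)=m$. Fix $u$ such that $T(u,\cdot,\cdot)$ is not identically zero along the path. A small bump function times a suitable constant vector will do. Consider variations $\delta u=\eps'$ with $\eps\in C_c^\infty((0,\pi),\R^n)$, and define $Y$ by $\delta X=\rho(\mathsf e\eps)+Y$. Then
\[
\delta Z=(\mathsf e\eps)'+W,\qquad W=(\partial_{\rho(\mathsf e\eps)+Y}\mathsf e)\,u-(\partial_{X'}\mathsf e)\,\eps .
\]
The tangent component of this equation is $Y'=\rho(W)$, and $Y(0)=0$. Thus $\eps\mapsto Y$ is a Volterra integral operator with bounded kernel, and it is compact on $L^2$.

Let $\Omega_0$ denote the integral (\ref{Omega}) taken over $[0,\pi]$. Integration by parts gives
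\begin{align*}
\Omega_0(\delta_1,\delta_2)=\int_0^\pi\Big(&\langle(\mathsf e\eps_1)',\mathsf e\eps_2\rangle+\langle W_1,\mathsf e\eps_2\rangle-\langle W_2,\mathsf e\eps_1\rangle\\
&+\theta(W_1)(Y_2)-\theta(W_2)(Y_1)\Big)\,\md\sigma .
\end{align*}
By isotropy the first term is $q(u,\eps_1,\eps_2)$. The terms which do not contain $Y_1$ or $Y_2$ add up to
\[
q(\eps_1,u,\eps_2)-q(\eps_2,u,\eps_1)+q(u,\eps_2,\eps_1)=-T(u,\eps_1,\eps_2).
\]
So $\Omega_0$ is represented on $L^2$ by a nonzero multiplication operator plus a compact operator. This sum is not compact, and hence it has infinite rank. By density, for any $k$ there is a finite dimensional space of test functions $\eps$ on which the rank is at least $2k$. The same bound holds near $\eps=0$ on the family of paths defined by $u+\eps'$.

It remains to close the paths. On some open set of these small parameters the endpoint $X(\pi)$ has constant rank. One of its level sets there is a submanifold of codimension at most $n$, on which $\Omega_0$ has rank at least $2k-2n$. Complete all paths in this level set by one fixed member of it, traversed backwards on $[\pi,2\pi]$. The resulting loops are smooth, because the paths are constant near their ends. On this family $\Omega=\Omega_0$, and $k$ was arbitrary.\eop

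The definiteness of $g$ cannot be omitted. On $M=\R^2$ take $g=2\,\md x\,\md y$ and $H=0$, and let $D$ be spanned by $\md x\oplus\partial_x$ and $0\oplus\partial_y$. This subbundle is not isotropic. The action is
\[
\SDSM=\alpha\int_\Sigma f^x\wedge*\big(f^y-\alpha^{-1}*\md x\big).
\]
A redefinition of $V^y$ turns it into the topological model of the Dirac structure $TM$, and $\Omega$ vanishes on its solutions.

\begin{thebibliography}{99}
\bibitem{KSS} A.~Kotov, P.~Schaller and T.~Strobl, \emph{Dirac sigma models}, Commun.\ Math.\ Phys.\ 260 (2005) 455, hep-th/0411112.
\bibitem{Courant} T.~Courant, \emph{Dirac manifolds}, Trans.\ Amer.\ Math.\ Soc.\ 319 (1990) 631.
\bibitem{SW} P.~\v Severa and A.~Weinstein, \emph{Poisson geometry with a 3-form background}, Prog.\ Theor.\ Phys.\ Suppl.\ 144 (2001) 145.
\bibitem{SS} V.~Salnikov and T.~Strobl, \emph{Dirac sigma models from gauging}, JHEP 11 (2013) 110, arXiv:1311.7116.
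\bibitem{KSaS} A.~Kotov, V.~Salnikov and T.~Strobl, \emph{2d gauge theories and generalized geometry}, arXiv:1407.5439.
\bibitem{CDJS} A.~Chatzistavrakidis, A.~Deser, L.~Jonke and T.~Strobl, \emph{Beyond the standard gauging: gauge symmetries of Dirac sigma models}, arXiv:1607.00342.
\bibitem{CJSS} A.~Chatzistavrakidis, L.~Jonke, T.~Strobl and G.~\v Simuni\'c, \emph{Topological Dirac sigma models and the classical master equation}, arXiv:2206.14258.
\bibitem{AG} K.~Alkalaev and M.~Grigoriev, \emph{Frame-like Lagrangians and presymplectic AKSZ-type sigma models}, arXiv:1312.5296.
\bibitem{AS} A.~Alekseev and T.~Strobl, \emph{Current algebras and differential geometry}, JHEP 03 (2005) 035.
\bibitem{Cat} A.~S.~Cattaneo, \emph{Coisotropic submanifolds and dual pairs}, Lett.\ Math.\ Phys.\ 104 (2014) 243.
\bibitem{GoGu} M.~Golubitsky and V.~Guillemin, \emph{Stable Mappings and Their Singularities}, Springer, 1973.
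\bibitem{BKS} M.~Bojowald, A.~Kotov and T.~Strobl, \emph{Lie algebroid morphisms, Poisson sigma models, and off-shell closed gauge symmetries}, J.\ Geom.\ Phys.\ 54 (2005) 400.
\bibitem{CF} M.~Crainic and R.~L.~Fernandes, \emph{Integrability of Lie brackets}, Ann.\ of Math.\ 157 (2003) 575.
\bibitem{CW} \v C.~Crnkovi\'c and E.~Witten, \emph{Covariant description of canonical formalism in geometrical theories}, in: Three Hundred Years of Gravitation, Cambridge University Press, 1987.
\end{thebibliography}

\end{document}
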